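\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\newcommand{\Pto}{\stackrel{\pr}{\longrightarrow}}
\newcommand{\oP}{o_{\pr}}
\newcommand{\OP}{O_{\pr}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vare}{\epsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\hmu}{\widehat{\mu}_n}
\newcommand{\tmu}{\widetilde{\mu}_n}
\newcommand{\oX}{\overline{X}_n}
\newcommand{\tA}{\tilde{A}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
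\newcommand{\proofbegin}{\noindent{\bf Proof.} }
\newcommand{\proofend}{\hfill\mbox{$\Box$}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bfseries\large Conditional least squares estimation for subcritical\\[2mm]
Galton--Watson processes with immigration and arbitrary tails}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the exact order and the limit laws of the error of the conditional least squares estimator of the offspring mean of a subcritical Galton--Watson process with immigration, assuming only that the immigration mean is finite. If the offspring variance is finite, then a studentized error is asymptotically standard normal, whatever the tail of the immigration is. In the regularly varying case we obtain limit theorems with deterministic scaling for every positive tail index, including the boundary values, and we allow infinite offspring variance. Beyond finite third moments, only tail indices in $(1,2)$ with finite offspring variance had been treated. The proofs rest on a decoupling argument.
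\end{abstract}

\section{Introduction}

Estimation of the offspring mean of a subcritical Galton--Watson process with immigration from the population sizes goes back to Heyde and Seneta \cite{HS}, Quine \cite{Q76}, and Klimko and Nelson \cite{KN}. To our knowledge, the limit law of the conditional least squares (CLS) estimator is known in two situations: under finite third moments, and under the regular variation assumptions of Barczy, Basrak, Kevei, Pap and Planini\'c \cite{BBKPP}. We first fix the model and recall these results.

Let
\begin{equation}\label{GWI}
 X_i=\sum_{j=1}^{X_{i-1}}A_{i,j}+B_i,\qquad i\in\N=\{1,2,\dots\},
\end{equation}
where $X_0$, $A_{i,j}$, $B_i$ are independent nonnegative integer-valued random variables, the $A_{i,j}$ are copies of an offspring variable $A$, and the $B_i$ are copies of an immigration variable $B$. Put $\mu_A:=\ex[A]$, $\mu_B:=\ex[B]$ and $\sigma_A^2:=\Var(A)$. Our standing assumptions are
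\[
 \mu_A\in(0,1),\qquad \pr(B>0)>0,\qquad \ex[\log(1+B)]<\infty .
\]
The chain then has a unique stationary distribution, see Quine \cite{Q70}, and we take it as the law of $X_0$. Other initial laws are covered by Remark \ref{rem:initial}. Write
\[
 S_{p,n}:=\sum_{i=0}^{n-1}X_i^p,\qquad \oX:=\frac{S_{1,n}}n,\qquad Q_n:=\sum_{i=0}^{n-1}(X_i-\oX)^2 .
\]
The CLS estimators of $\mu_A$ for known and for unknown $\mu_B$ are, respectively,
\[
 \hmu:=\frac1{S_{2,n}}\sum_{i=1}^nX_{i-1}(X_i-\mu_B),\qquad
 \tmu:=\frac1{Q_n}\sum_{i=1}^n(X_{i-1}-\oX)X_i .
\]
If $\mu_B=\infty$, then we replace $\mu_B$ in $\hmu$ by an arbitrary real constant.

When $\ex[A^3]+\ex[B^3]<\infty$, both estimators are asymptotically normal with rate $\sqrt n$, see \cite[Section 5]{KN} and \cite[Section 1]{BBKPP}. Barczy et al.\ \cite[Theorem 5.1]{BBKPP} assumed that $\sigma_A^2<\infty$ and that $B$ is regularly varying with tail index $\alpha\in(1,2)$. With $n\pr(X_0>a_n)\to1$, they proved
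\begin{equation}\label{old}
 \sqrt{a_n}\,(\hmu-\mu_A)\dto V^{(2)}/V^{(1)},
\end{equation}
a ratio of dependent stable variables. They pointed out that their method breaks down at $\alpha=2$.

We show that \eqref{old} is a case of a result which needs neither regular variation nor a finite variance. Let $\tA:=A-\mu_A$ and
\[
 \psi(t):=\log\ex[\ee^{-t\tA}],\qquad t\ge0 .
\]
Define the deterministic function $c$ and the random normalization $D_n$ by
\begin{equation}\label{Dn}
 x\,\psi\Bigl(\frac1{c(x)}\Bigr)=1,\quad x>0,\qquad\qquad \sum_{i=0}^{n-1}X_i\,\psi\Bigl(\frac{X_i}{D_n}\Bigr)=1 .
\end{equation}
For $\beta\in[1,2]$, let $Z_\beta$ satisfy $\ex[\ee^{-\lambda Z_\beta}]=\exp\{\lambda^\beta\}$, $\lambda\ge0$. Thus $Z_2$ is $\cN(0,2)$-distributed, $Z_\beta$ is spectrally positive $\beta$-stable for $\beta\in(1,2)$, and $Z_1=-1$. The function $\psi$ is regularly varying at $0$ with index $\beta\in(1,2]$ exactly when $A$ is in the domain of attraction of a $\beta$-stable law, see Bingham et al.\ \cite[Sections 8.1 and 8.3]{BGT}.

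Among processes with finite means, the complement of the classical case is described by
\begin{equation}\tag{H}\label{H}
 \mu_B<\infty\qquad\text{and}\qquad \ex[A^3]+\ex[B^3]=\infty .
\end{equation}
Our main result, Theorem \ref{th:main}, assumes only \eqref{H}. It states that $\tmu-\mu_A$ has the exact order $D_n/Q_n$, and that the normalized error has the same limit laws as a weighted sum of copies of $\tA$ which are independent of their weights. In particular, if $\psi$ is regularly varying at $0$ with index $\beta$, then
\begin{equation}\label{new}
 \frac{Q_n}{D_n}(\tmu-\mu_A)\dto Z_\beta ,
\end{equation}
with no condition on the tail of $B$. We also give a necessary and sufficient condition for the analogous statement on $\hmu$. As a consequence, for \emph{every} process with $\sigma_A^2<\infty$ and $\mu_B<\infty$,
\begin{equation}\label{student}
 \frac{\tmu-\mu_A}{s_n}\dto\cN(0,1),\qquad\text{where}\quad
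 s_n^2:=\frac{1-\tmu^2}{n}+\frac{\widehat\sigma_n^2}{Q_n^2}\sum_{i=0}^{n-1}(X_i-\oX)^3
\end{equation}
and $\widehat\sigma_n$ is an explicit estimator of $\sigma_A$, see Theorem \ref{th:student}. This yields confidence intervals that require no knowledge of the tails. The condition $\mu_B<\infty$ in \eqref{new} cannot be weakened to finiteness of all moments of order less than $1$, see Proposition \ref{prop:sharp}.

Under regular variation, Theorem \ref{th:RV} gives deterministic scalings for all $\alpha\in(0,3]$ and $\beta\in(1,2]$, also when $\mu_B=\infty$. For example, if $\pr(B>x)\sim x^{-\alpha}$ and $\ex[A^4]<\infty$, then the picture for $\hmu$ is as follows, the last column being classical.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccccc}
 &$0<\alpha<2$&$\alpha=2$&$2<\alpha<3$&$\alpha=3$&$\alpha>3$\\ \hline
 rate&$n^{1/(2\alpha)}$&$n^{1/4}\log n$&$n^{1-3/(2\alpha)}$&$(n/\log n)^{1/2}$&$n^{1/2}$\\
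 limit&ratio of stables&$\frac43$-stable&$\frac{2\alpha}3$-stable&normal&normal
\end{tabular}
\end{center}
The estimator $\tmu$ has one more transition, at $\alpha=1/2$, below which its rate is $n$.

To describe the proof, put $U_i:=\sum_{j=1}^{X_{i-1}}\tA_{i,j}=X_i-\mu_AX_{i-1}-B_i$ and
\[
 N_n:=\sum_{i=1}^nX_{i-1}U_i,\qquad I_n:=\sum_{i=1}^n(X_{i-1}-\oX)B_i,\qquad R_n:=\sum_{i=1}^n(B_i-\mu_B).
\]
For $\mu_B<\infty$ we have
\begin{equation}\label{decomp}
 Q_n(\tmu-\mu_A)=N_n+I_n-\oX\sum_{i=1}^nU_i,\qquad
 S_{2,n}(\hmu-\mu_A)=N_n+I_n+\oX R_n .
\end{equation}
Section \ref{sec:size} shows that $I_n$ and $\sum_iU_i$ are negligible. The martingale $N_n$ need not have a deterministic order of magnitude. In Section \ref{sec:dec} we split the population into a bounded part and an overflow. The normalization is asymptotically determined by the immigration and the offspring of the bounded part, while $N_n$ is driven by the offspring of the overflow, and these two sources are independent. Section \ref{sec:RV} deals with regular variation, and Section \ref{sec:main} contains the results on the estimators. Appendix \ref{app} collects some inequalities.

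Comparing a martingale with a decoupled version is the idea behind the principle of conditioning, see Jakubowski \cite{J}. The conditionally Gaussian form of the limit in \eqref{old} is used in \cite[Section 5]{BBKPP}, where a random normalization is also suggested. The point process argument in Section \ref{sec:RV} follows \cite{BKP,BBKPP}. The rate $n$ caused by mean correction is known for heavy-tailed linear processes, see Davis and Resnick \cite{DR}. For the $\beta$-stable Cox--Ingersoll--Ross model, a continuous-state relative of \eqref{GWI}, Li and Ma \cite{LM} found the limit law of the CLS estimator when $\beta<(1+\sqrt5)/2$. No such restriction appears in our discrete model. We do not consider the weighted estimators of Wei and Winnicki \cite{WW}, and we make no claim about efficiency.

Limits are taken as $n\to\infty$ unless stated otherwise, and sums $\sum_{i<n}$ start at $i=0$. A tilde over an offspring variable means that $\mu_A$ is subtracted. Constants $C$, $C_\vare$ may change from line to line and depend only on the laws of $A$ and $B$, on fixed exponents, and on $\vare$ when indicated. For sequences of random vectors in $\mathbb{R}^k$ we write $\boldsymbol{\xi}_n\simeq\boldsymbol{\xi}_n'$ if $\ex[\varphi(\boldsymbol{\xi}_n)]-\ex[\varphi(\boldsymbol{\xi}_n')]\to0$ for every continuous real function $\varphi$ on $[-\infty,\infty]^k$. Such sequences have the same limit laws along every subsequence. By uniform continuity, the relation is preserved when a coordinate is multiplied by $1+\oP(1)$ or shifted by $\oP(1)$.

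\section{Size of the random normalization}\label{sec:size}

Write
\begin{equation}\label{split}
 X_i=X_i'+X_i'',\qquad i\ge0,
\end{equation}
where $X_i''$ counts the descendants of the initial population, with $X_0''=X_0$. Then $X_i'$ is independent of $X_0$, and $\ex[X_i''\mid X_0]=\mu_A^iX_0$. Since $X''$ dies out, the chain converges in total variation from every state. Hence the stationary process is strongly mixing and ergodic. The chain can increase from every state, so $X_0$ has unbounded support. In particular $Q_n>0$ for all large $n$ almost surely, and we ignore the finitely many $n$ for which our statistics are undefined. For $p=1,2,3$,
\begin{equation}\label{moments}
 \ex[X_0^p]<\infty\quad\Longleftrightarrow\quad \ex[A^p]+\ex[B^p]<\infty .
\end{equation}
For sufficiency see \cite{Q70,BNP}. Necessity follows from
\[
 X_i\ge\xi_i:=B_i+A_{i,1}\ind{B_{i-1}>0},\qquad i\ge2 .
\]

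By Lemma \ref{lem:psi}, $\psi$ is a convex increasing bijection of $[0,\infty)$, and there is $C_0\ge1$ such that
\begin{equation}\label{doubling}
 \lambda\psi(t)\le\psi(\lambda t)\le C_0\lambda^2\psi(t),\qquad \lambda\ge1,\ t\ge0 .
\end{equation}
So the equations in \eqref{Dn} have unique solutions. Let $\cY$ be the class of convex increasing bijections $g$ of $[0,\infty)$ with
\begin{equation}\label{class}
 \lambda^2g(x)\le g(\lambda x)\le C_0\lambda^3g(x),\qquad\lambda\ge1,\ x\ge0 .
\end{equation}
For $d>0$, both $f_d(x):=x\psi(x/d)$ and $x\mapsto(x/d)^2$ belong to $\cY$. We call a family $(g_d)_{d>0}$ \emph{admissible} if $g_d=f_d$, or if $g_d(x)=(x/d)^2$ and $\ex[X_0^2]=\infty$.

\begin{lemma}\label{lem:scale}
Assume \eqref{H}. Let $(g_d)$ be admissible and put $\phi(d):=\ex[g_d(A)\wedge1]$. If positive random variables $\Delta_n$ satisfy $\sum_{i=2}^{n-1}g_{\Delta_n}(\xi_i)\le1$, then
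\[
 n\phi(\Delta_n)=\OP(1)\qquad\text{and}\qquad n\,g_{\Delta_n}(1)\Pto0 .
\]
\end{lemma}

\proofbegin
The function $\chi(d):=\ex[g_d(\xi_2)\wedge1]$ is positive, continuous and nonincreasing, with limits $\pr(\xi_2>0)$ at $0$ and $0$ at $\infty$. Given $u\ge6$ and large $n$, choose $d$ with $n\chi(d)=u$. If $n\chi(\Delta_n)>u$, then $\Delta_n<d$, and so the sum of $g_d(\xi_i)\wedge1$ over even $i\in[2,n-1]$ is at most $1$. The summands are independent and lie in $[0,1]$. Their sum has mean $\nu\ge u/3$ and variance at most $\nu$. By Chebyshev's inequality, $\pr(n\chi(\Delta_n)>u)\le4/\nu\le12/u$. Thus $n\chi(\Delta_n)=\OP(1)$ and $\Delta_n\Pto\infty$. The first claim follows from $\chi\ge\pr(B>0)\phi$.

For the second claim it suffices to show that $\chi(d)/g_d(1)\to\infty$ as $d\to\infty$. For each $k\in\N$ we have $g_d(k)\to0$ and $g_d(k)/g_d(1)\ge k^2$, so Fatou's lemma applies if $\ex[\xi_2^2]=\infty$. Otherwise $\sigma_A^2<\infty$ and, by \eqref{moments}, $g_d=f_d$. Then $\psi(t)\sim\sigma_A^2t^2/2$ as $t\downarrow0$, whence $g_d(k)/g_d(1)\to k^3$. Since $\ex[\xi_2^3]=\infty$, Fatou's lemma applies again.
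\proofend

\begin{lemma}\label{lem:D}
\textup{(i)} Almost surely, $\max_{i<n}X_i/D_n\to0$ and $S_{3,n}=O(D_n^2)$. If $\sigma_A^2<\infty$, then $D_n^2\sim\sigma_A^2S_{3,n}/2$.

\noindent\textup{(ii)} Under \eqref{H}, we have $D_n/c(n)\Pto\infty$ and, almost surely, $n=o(S_{3,n})$ and $S_{2,n}^2=o(nS_{3,n})$.
\end{lemma}

\proofbegin
(i). The maximum $M$ of $X_0,\dots,X_{n-1}$ tends to infinity and satisfies $\psi(M/D_n)\le1/M$. This gives the first claim. The others follow from \eqref{Dn}, using $\psi(t)\ge\psi(1)t^2/C_0$ for $t\le1$, and $\psi(t)\sim\sigma_A^2t^2/2$, respectively.

(ii). Lemma \ref{lem:scale} with $\Delta_n=D_n$ gives $\psi(1/D_n)/\psi(1/c(n))\Pto0$, so $D_n/c(n)\Pto\infty$ by \eqref{doubling}. The ergodic theorem and \eqref{moments} give $S_{3,n}/n\to\infty$. Finally, for every $L>0$,
\[
 S_{2,n}\le L^2n+\Bigl(S_{3,n}\sum_{i<n}X_i\ind{X_i>L}\Bigr)^{1/2}.
\]
Hence $\limsup_nS_{2,n}^2/(nS_{3,n})\le\ex[X_0\ind{X_0>L}]$, which tends to $0$ as $L\to\infty$.
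\proofend

\begin{proposition}\label{prop:negl}
Under \eqref{H}, we have $\sum_{i=1}^nU_i=\oP(D_n)$ and $I_n=\oP(D_n)$.
\end{proposition}

\proofbegin
Apply Lemma \ref{lem:mart}(iii) with weights $\ind{j\le X_{i-1}}/c(n)$. The sum of their $\psi$-values is $\oX=\OP(1)$. Thus $\sum_{i=1}^nU_i=\OP(c(n))=\oP(D_n)$.

For large $n$ choose $q_n>0$ with $n\ex[(B/q_n)^2\wedge1]=\log n$. Put
\[
 b_n:=\ex[(B\wedge q_n)^2],\qquad B_i':=B_i\wedge q_n-\ex[B\wedge q_n].
\]
Since $\sum_{i=1}^n(X_{i-1}-\oX)=0$,
\[
 I_n=\sum_{i=1}^nX_{i-1}B_i'-\oX\sum_{i=1}^nB_i'+\sum_{i=1}^n(X_{i-1}-\oX)(B_i-q_n)^+=:I_n^{(1)}-I_n^{(2)}+I_n^{(3)}.
\]
The sum $\sum_{i=1}^{n-1}(B_i\wedge q_n)^2\le S_{2,n}$ has mean $(n-1)b_n$ and variance at most $nb_nq_n^2=(nb_n)^2/\log n$. Hence $\pr(S_{2,n}\ge nb_n/2)\to1$. The martingale $I_n^{(1)}$ has predictable quadratic variation at most $b_nS_{2,n}$. By Lemma \ref{lem:mart}(ii), for $u>0$ and $\ell\ge0$,
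\[
 \pr\bigl(|I_n^{(1)}|>uS_{2,n}/\sqrt n,\ 2^{\ell-1}nb_n\le S_{2,n}<2^\ell nb_n\bigr)\le\frac{2^\ell nb_n^2}{u^24^{\ell-1}nb_n^2}=\frac{4}{2^\ell u^2}.
\]
Summing over $\ell$ gives $I_n^{(1)}=\OP(S_{2,n}/\sqrt n)$. Also $I_n^{(2)}=\OP(\sqrt{nb_n})=\OP(S_{2,n}^{1/2})=\OP(S_{2,n}/\sqrt n)$, because $S_{2,n}/n\ge\oX\to\ex[X_0]>0$. By Lemma \ref{lem:D}, both terms are $\oP(D_n)$.

Finally, $n\pr(B>q_n)\le\log n$ and $B_i$ is independent of $X_{i-1}$. Therefore
\[
 |I_n^{(3)}|\le\max_{1\le i\le n}B_i\sum_{i=1}^n(X_{i-1}+\oX)\ind{B_i>q_n}\le(S_{3,n}^{1/3}+B_n)\,\OP(\log n)=\OP(D_n^{2/3}\log n).
\]
This is $\oP(D_n)$, since $D_n/\sqrt n\to\infty$.
\proofend

\section{Decoupling of the offspring martingale}\label{sec:dec}

Let $(A^*_{i,j})$ be an array of independent copies of $A$, independent of everything else, and put
\[
 N_n^*:=\sum_{i=1}^nX_{i-1}\sum_{j=1}^{X_{i-1}}\tA^*_{i,j}.
\]
Given $(X,B):=((X_i)_{i\ge0},(B_i)_{i\ge1})$, this is a sum of independent variables, and
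\begin{equation}\label{laplace}
 \ex\bigl[\ee^{-\lambda N_n^*/D_n}\,\big|\,X,B\bigr]=\exp\Bigl\{\sum_{i<n}X_i\psi(\lambda X_i/D_n)\Bigr\},\qquad\lambda\ge0 .
\end{equation}

\begin{lemma}\label{lem:star}
The sequence $N_n^*/D_n$ is tight, and none of its subsequences tends to $0$ in probability. If $\psi$ is regularly varying at $0$ with index $\beta\in[1,2]$, then, almost surely, the conditional law of $N_n^*/D_n$ given $(X,B)$ converges weakly to the law of $Z_\beta$.
\end{lemma}

\proofbegin
The right hand side of \eqref{laplace} equals $\ee$ for $\lambda=1$, and it is at most $\exp\{C_0\lambda^2\}$ for $\lambda\ge1$. Conditionally, $N_n^*/D_n$ is centered and its negative part has mean at most $\ee$. So its conditional absolute mean is at most $2\ee$, which gives tightness. The variables $\ee^{-N_n^*/D_n}$ are bounded in $L_2$ and have mean $\ee$, so no subsequence tends to $1$ in probability.

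Under regular variation, Lemma \ref{lem:D}(i) and \eqref{Dn} show that, almost surely, \eqref{laplace} tends to $\exp\{\lambda^\beta\}$ for every $\lambda\ge0$. By uniform integrability, each weak limit point of the conditional laws has this Laplace transform, and the transform determines the law.
\proofend

To compare $N_n$ with $N_n^*$ we use a special version of the process. Fix an integer $K\ge0$ and take two further independent arrays $(A^\circ_{i,j})$ and $(A^\bullet_{i,j})$ of independent copies of $A$. Put $X_0^\circ:=X_0\wedge K$ and $Y_0:=J_0:=(X_0-K)^+$, and, for $i\in\N$,
\[
 G_i:=B_i+\sum_{j=1}^{X^\circ_{i-1}}A^\circ_{i,j},\quad X_i^\circ:=G_i\wedge K,\quad J_i:=(G_i-K)^+,\quad Y_i:=J_i+\sum_{j=1}^{Y_{i-1}}A^\bullet_{i,j}.
\]
Then $X_i^\circ+Y_i$ is the sum of $B_i$ and of $X_{i-1}^\circ+Y_{i-1}$ fresh copies of $A$. So $(X^\circ+Y,B,A^*)$ has the same law as $(X,B,A^*)$. All the statistics introduced so far, including $N_n$, are functions of this triple. In this section we therefore take $X_i=X_i^\circ+Y_i$, and we may let $K$ depend on $n$.

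Let $\cG$ be generated by $X_0$, $(B_i)$ and $(A^\circ_{i,j})$, and let $\cH_i$ be generated by $\cG$ and the first $i$ rows of $A^\bullet$ and $A^*$. Define
\[
 m_i:=\ex[Y_i\mid\cG]=\sum_{k=0}^i\mu_A^{i-k}J_k,\qquad x_i:=K+\lfloor m_i\rfloor,\qquad e_i:=|Y_i-m_i|+K+1 .
\]
The integers $x_i$ are $\cG$-measurable, and
\begin{equation}\label{err}
 |X_i-x_i|\le e_i,\qquad|Y_i-x_i|\le e_i .
\end{equation}
With $V_i:=\sum_{j=1}^{Y_{i-1}}\tA^\bullet_{i,j}$ we have $Y_i-m_i=\sum_{k=1}^i\mu_A^{i-k}V_k$. Jensen's inequality with weights $(1-\mu_A)\mu_A^{i-k}$ and \eqref{class} give
\begin{equation}\label{jensen}
 \sum_{i=0}^kg(|Y_i-m_i|)\le C\sum_{i=1}^kg(|V_i|),\qquad g\in\cY,\ k\ge0 .
\end{equation}
Finally, put
\[
 N_n^\bullet:=\sum_{i=1}^nX_{i-1}V_i,\qquad L_n^\bullet:=\sum_{i=1}^nx_{i-1}\sum_{j=1}^{x_{i-1}}\tA^\bullet_{i,j},\qquad L_n^*:=\sum_{i=1}^nx_{i-1}\sum_{j=1}^{x_{i-1}}\tA^*_{i,j}.
\]
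The variables $L_n^\bullet$ and $L_n^*$ have the same conditional law given $\cG$.

\begin{lemma}\label{lem:transfer}
Let $K=K_n$, and let $\Delta_n>0$ be $\cG$-measurable with $\sum_{i<n}f_{\Delta_n}(x_i)=\OP(1)$ and $\sum_{i<n}f_{\Delta_n}(e_i)\Pto0$. Then $L_n^\bullet$ and $L_n^*$ are $\OP(\Delta_n)$, and
\[
 N_n^\bullet=L_n^\bullet+\oP(\Delta_n),\qquad N_n^*=L_n^*+\oP(\Delta_n).
\]
\end{lemma}

\proofbegin
We use Lemma \ref{lem:mart}(iii) with the filtration $(\cH_i)$. The first claim is immediate. In $N_n^\bullet-L_n^\bullet$ and in $N_n^*-L_n^*$, the $j$th variable of row $i+1$ has the coefficient
\[
 w_j=X_i\ind{j\le y}-x_i\ind{j\le x_i},
\]
where $y=Y_i$ and $y=X_i$, respectively. Put $z:=x_i+e_i$. By \eqref{err}, for $\vare\in(0,1)$,
\[
 \sum_j\psi(|w_j|/\Delta_n)\le z\psi(e_i/\Delta_n)+e_i\psi(z/\Delta_n)\le2\vare f_{\Delta_n}(z)+2f_{\Delta_n}(e_i/\vare).
\]
For the last step, distinguish the cases $e_i\le\vare z$ and $e_i>\vare z$. By \eqref{class}, the right hand side is at most $C\vare f_{\Delta_n}(x_i)+C_\vare f_{\Delta_n}(e_i)$. As $\vare$ is arbitrary, the sum of the left hand sides over $i<n$ tends to $0$ in probability, and Lemma \ref{lem:mart}(iii) completes the proof.
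\proofend

The next result is the central step.

\begin{proposition}\label{prop:approx}
Assume \eqref{H}. There are positive integers $K_n\to\infty$ such that, with $K=K_n$,
\begin{itemize}
\item[\textup{(i)}] $N_n=N_n^\bullet+\oP(D_n)$;
\item[\textup{(ii)}] if $(g_d)$ is admissible and $\Delta_n$ is defined by $\sum_{i<n}g_{\Delta_n}(x_i)=1$, then $\sum_{i<n}g_{\Delta_n}(e_i)\Pto0$.
\end{itemize}
\end{proposition}

\proofbegin
{\bf Step 1.} We prove (i) for fixed $K\ge1$. We have
\[
 N_n-N_n^\bullet=\sum_{i=1}^nX_{i-1}\sum_{j=1}^{X^\circ_{i-1}}\tA^\circ_{i,j},
\]
with at most $K$ terms in each row. Let $\delta_\ell:=4^\ell c(n)$, $\ell\ge0$. On $\{D_n\le\delta_\ell\}$, separating $X_i\le2^\ell$ from $X_i>2^\ell$ gives
\[
 \sum_{i<n}\psi(X_i/\delta_\ell)\le n\psi(2^{-\ell}/c(n))+2^{-\ell}\sum_{i<n}f_{\delta_\ell}(X_i)\le2^{1-\ell}.
\]
Apply Lemma \ref{lem:mart}(iii), with $\cF_i$ generated by $X_0,B_1,\dots,B_i$ and the first $i$ rows of all arrays. For $\vare>0$ and $\ell\ge1$ we obtain
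\[
 \pr\bigl(|N_n-N_n^\bullet|>\vare D_n,\ \delta_{\ell-1}<D_n\le\delta_\ell\bigr)\le C_\vare K2^{-\ell}.
\]
Consequently, for every $\ell_0$,
\[
 \pr(|N_n-N_n^\bullet|>\vare D_n)\le\pr(D_n\le4^{\ell_0}c(n))+C_\vare K2^{-\ell_0}.
\]
Let $n\to\infty$, using Lemma \ref{lem:D}(ii), and then $\ell_0\to\infty$.

{\bf Step 2.} We choose $K_n$. For $K\ge1$ and $i\ge2$,
\[
 x_i\ge K+J_i\ge G_i\ge B_i+A^\circ_{i,1}\ind{B_{i-1}>0}.
\]
Thus Lemma \ref{lem:scale} applies to $\Delta_n$, for any dependence of $K$ on $n$. For fixed $K$, together with \eqref{class}, it gives
\begin{equation}\label{Ksmall}
 n\,g_{\Delta_n}(K+1)\Pto0 .
\end{equation}
There are at most two admissible families. By a diagonal argument, (i) and \eqref{Ksmall} remain true for some sequence $K=K_n\to\infty$, which we now fix. Since $J_i\le(X_i-K_n)^+$,
\begin{equation}\label{few}
 \ex\Bigl[\sum_{i<n}m_i\Bigr]\le\frac{n\,\ex[(X_0-K_n)^+]}{1-\mu_A}=o(n).
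\end{equation}

{\bf Step 3.} We prove (ii). Write $g:=g_{\Delta_n}$, a $\cG$-measurable element of $\cY$, and $W_i:=g(|V_i|)\wedge1$. Let $\tau$ be the first $k\le n-1$ with $W_1+\dots+W_k\ge1$, and $\tau:=n-1$ if there is no such $k$. This is an $(\cH_i)$-stopping time, and $\sum_{i=1}^{\tau-1}g(|V_i|)<1$. Using \eqref{jensen}, \eqref{class} and $m_i\le x_i$, we get
\[
 \sum_{i<\tau}g(Y_i)\le8C_0\sum_{i<\tau}\bigl(g(x_i)+g(|Y_i-m_i|)\bigr)\le C .
\]
By Lemma \ref{lem:young}(ii), $\ex[W_i\mid\cH_{i-1}]\le\vare g(Y_{i-1})+C_\vare g(1)+CY_{i-1}\phi(\Delta_n)$. Summing up to $\tau$ yields
\[
 \ex\Bigl[1\wedge\sum_{i=1}^{n-1}g(|V_i|)\,\Big|\,\cG\Bigr]\le\ex\Bigl[\sum_{i=1}^\tau W_i\,\Big|\,\cG\Bigr]\le C\vare+C_\vare\,ng(1)+C\phi(\Delta_n)\sum_{i<n}m_i .
\]
The last two terms are $\oP(1)$ by Lemma \ref{lem:scale} and \eqref{few}. As $\vare$ is arbitrary, $\sum_{i=1}^{n-1}g(|V_i|)\Pto0$. Now (ii) follows from \eqref{jensen} and \eqref{Ksmall}.
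\proofend

\begin{theorem}\label{th:dec}
Assume \eqref{H}. Let $(r_n)$ be any sequence of positive numbers and put
\begin{equation}\label{zeta}
 \bzeta_n:=\Bigl(\frac{r_nD_n}{S_{2,n}},\ \frac{\oX R_n}{D_n}\Bigr).
\end{equation}
Then $(N_n/D_n,\bzeta_n)\simeq(N_n^*/D_n,\bzeta_n)$.
\end{theorem}

\proofbegin
Take $K_n$ from Proposition \ref{prop:approx}. For each admissible family, \eqref{err} and Lemma \ref{lem:young}(i) give $\sum_{i<n}g_{\Delta_n}(X_i)\Pto1$. For the quadratic family this says that $S_{2,n}/\sum_{i<n}x_i^2\Pto1$. If that family is not admissible, then $S_{2,n}\sim n\ex[X_0^2]$. From now on, let $\Delta_n$ belong to the family $(f_d)$. Since $f_{d/\lambda}\ge\lambda f_d$ for $\lambda\ge1$, comparison with \eqref{Dn} gives $D_n/\Delta_n\Pto1$.

Moreover, $R_n$ is $\cG$-measurable and $\oX\to\ex[X_0]$. So the coordinates of $\bzeta_n$ agree, up to factors $1+\oP(1)$, with those of a $\cG$-measurable vector $\bzeta_n'$. By Proposition \ref{prop:approx} and Lemma \ref{lem:transfer},
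\[
 (N_n/D_n,\bzeta_n)\simeq(L_n^\bullet/\Delta_n,\bzeta_n')\stackrel{d}{=}(L_n^*/\Delta_n,\bzeta_n')\simeq(N_n^*/D_n,\bzeta_n),
\]
as claimed.
\proofend

\section{From regular variation to deterministic scalings}\label{sec:RV}

In this section we work under the following condition.
\begin{itemize}
\item[(RV)] $X_0$ is regularly varying with tail index $\alpha\in(0,3]$, $\ex[X_0^3]=\infty$, and $\psi$ is regularly varying at $0$ with index $\beta\in(1,2]$.
\end{itemize}
Put $\theta:=1-\mu_A^\alpha$. The assumption on $X_0$ can be checked from $A$ and $B$. If $B$ is regularly varying with tail index $\alpha$, then $\pr(X_0>x)\sim\theta^{-1}\pr(B>x)$, provided that $\alpha\in(1,2)$ and $\sigma_A^2<\infty$ (Basrak et al.\ \cite{BKP}), or that $\ex[A^s]<\infty$ for some $s>\alpha\vee1$ (Kevei \cite{K}). The offspring tail may contribute as well. Suppose that $\mu_B<\infty$, $\pr(B=0)>0$, and that $\pr(B>x)/H(x)\to c_1$ and $\pr(A>x)/H(x)\to c_2$, where $c_1+c_2\in(0,\infty)$ and the tail function $H$ is regularly varying with index $-\alpha$. Then $\pr(X_0>x)\sim\theta^{-1}(c_1+c_2\ex[X_0])H(x)$, see Foss and Miyazawa \cite[Theorem 2.1]{FM}.

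If $\beta<2$, then $A$ is regularly varying with tail index $\beta$, so $X_2\ge\xi_2$ forces $\alpha\le\beta$. Hence $\alpha\ge2$ implies $\beta=2$, and $\alpha<3$ implies $\alpha<1+\beta$. Choose $a_n$ with $n\pr(X_0>a_n)\to1$, and put
\[
 d_n:=a_nc(a_n),\qquad v_{p,n}:=\ex[(X_0\wedge a_n)^p].
\]
Then $a_n=n^{1/\alpha+o(1)}$ and $d_n=a_n^{1+1/\beta+o(1)}$. Let $(P_i)_{i\in\N}$ be the points of a Poisson process on $(0,\infty)$ with intensity $\theta\,\dd(-y^{-\alpha})$, independent of $Z_\beta$. For $p>\alpha$, the variable
\[
 \Sigma_p:=\frac1{1-\mu_A^p}\sum_{i=1}^\infty P_i^p
\]
is positive and $\alpha/p$-stable.

\begin{lemma}\label{lem:pp}
Under \textup{(RV)}, $\sum_{i<n}\delta_{X_i/a_n}\dto\sum_{i\ge1}\sum_{j\ge0}\delta_{P_i\mu_A^j}$ as point processes on $(0,\infty]$.
\end{lemma}

\proofbegin
We use the following form of the point process theorem of Davis and Hsing \cite{DH} and Basrak and Segers \cite{BS}. Consider a nonnegative, stationary, strongly mixing sequence with regularly varying marginal law. Suppose that $(X_j/X_0)_{j\ge0}$ given $X_0>x$ converges in finite dimensional distributions to $(\Theta_j)_{j\ge0}$ as $x\to\infty$, and that
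\begin{equation}\label{AC}
 \lim_{m\to\infty}\limsup_{n\to\infty}\pr\Bigl(\max_{m\le|i|\le\ell_n}X_i>ua_n\,\Big|\,X_0>ua_n\Bigr)=0
\end{equation}
for all $u>0$ and $\ell_n=o(n)$. Then the point processes converge to a limit $\Pi$ with
\[
 -\log\ex[\ee^{-\Pi(\varphi)}]=\int_0^\infty\ex\bigl[\ee^{-\sum_{j\ge1}\varphi(y\Theta_j)}-\ee^{-\sum_{j\ge0}\varphi(y\Theta_j)}\bigr]\,\dd(-y^{-\alpha})
\]
for continuous $\varphi\ge0$ with compact support in $(0,\infty]$.

In our case $\Theta_j=\mu_A^j$ by the law of large numbers. With $s:=(\alpha\wedge1)/2$, the splitting \eqref{split}, Markov's inequality and Karamata's theorem give, for large $x$ and all $i\in\N$,
\begin{align*}
 \pr(X_i>x\mid X_0>x)&\le\pr(X_i'>x/2)+\ex[(2\mu_A^iX_0/x)^s\mid X_0>x]\\
 &\le\pr(X_0>x/2)+C\mu_A^{si}.
\end{align*}
By stationarity the left hand side is unchanged when $i$ is replaced by $-i$, so \eqref{AC} follows by summation. With $F(y):=1-\exp\{-\sum_{j\ge0}\varphi(y\mu_A^j)\}$, the integrand above is $F(y)-F(\mu_Ay)$. Its integral is $\theta\int_0^\infty F(y)\,\dd(-y^{-\alpha})$, which identifies the limit.
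\proofend

\begin{proposition}\label{prop:sums}
Assume \textup{(RV)}.
\begin{itemize}
\item[\textup{(i)}] We have $S_{p,n}/a_n^p\dto\Sigma_p$, jointly for finitely many $p>\alpha$. If $\alpha<3$, then this holds jointly with $F_n:=\sum_{i<n}f_{d_n}(X_i)\dto\Sigma_{1+\beta}$ and $D_n/d_n\dto\Sigma_{1+\beta}^{1/\beta}$.
\item[\textup{(ii)}] If $p\in\{2,3\}$ and $p\le\alpha$, then $S_{p,n}/(nv_{p,n})\Pto1$.
\end{itemize}
\end{proposition}

\proofbegin
(i). Locally uniformly in $y>0$,
\[
 f_{d_n}(a_ny)=y\,\frac{\psi(y/c(a_n))}{\psi(1/c(a_n))}\to y^{1+\beta}.
\]
By Lemma \ref{lem:pp}, the sums restricted to $X_i>\vare a_n$ converge jointly to the corresponding sums over $P_i\mu_A^j>\vare$, and these increase to the stated limits as $\vare\downarrow0$. For $p>\alpha$, Karamata's theorem gives
\[
 n\ex\bigl[(X_0/a_n)^p\ind{X_0\le\vare a_n}\bigr]\to\frac{\alpha}{p-\alpha}\vare^{p-\alpha},
\]
so the omitted terms of $S_{p,n}/a_n^p$ are negligible as $\vare\downarrow0$. The same holds for $F_n$, because Potter's bound gives $f_{d_n}(a_ny)\le Cy^p$ for $y\le1$, large $n$ and fixed $p\in(\alpha,1+\beta)$.

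Finally, $\max_{i<n}X_i/d_n\Pto0$. So, for each $u>0$, we have $\sum_{i<n}f_{ud_n}(X_i)=(u^{-\beta}+\oP(1))F_n$. The left hand side decreases in $u$ and equals $1$ at $u=D_n/d_n$. Hence $D_n/d_n-F_n^{1/\beta}\Pto0$.

(ii). For $p<\alpha$ this is the ergodic theorem. Let $p=\alpha$ and $\varphi(x):=(x\wedge a_n)^p$. By \eqref{split} and Karamata's theorem, for $k\ge0$,
\begin{align*}
 \Cov(\varphi(X_0),\varphi(X_k))&\le\ex[\varphi(X_0)(\varphi(X_k)-\varphi(X_k'))]\\
 &\le pa_n^{p-1}\mu_A^k\,\ex[\varphi(X_0)X_0]\le C\mu_A^ka_n^{2p}/n .
\end{align*}
Thus $\sum_{i<n}\varphi(X_i)=nv_{p,n}+\OP(a_n^p)$. By Lemma \ref{lem:pp}, also $S_{p,n}-\sum_{i<n}\varphi(X_i)=\OP(a_n^p)$. It remains to note that $nv_{p,n}/a_n^p\to\infty$, by the boundary case of Karamata's theorem.
\proofend

Theorem \ref{th:dec} does not apply if $\mu_B=\infty$, but under (RV) it has a simple substitute. We will use the identity
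\begin{equation}\label{balance}
 \sum_{i=1}^n(U_i+B_i)=(1-\mu_A)S_{1,n}+X_n-X_0 .
\end{equation}

\begin{proposition}\label{prop:inf}
Assume \textup{(RV)} and $\mu_B=\infty$, so that $\alpha\le1$. Then $S_{1,n}$ and $\sum_{i=1}^nX_{i-1}B_i$ are $\OP(a_n^{1+\vare})$ for every $\vare>0$, and
\[
 (N_n/d_n,\ S_{2,n}/a_n^2)\dto(\Sigma_{1+\beta}^{1/\beta}Z_\beta,\ \Sigma_2).
\]
If $\alpha<1$, then this holds jointly with $S_{1,n}/a_n\dto\Sigma_1$.
\end{proposition}

\proofbegin
For $s\in(0,\alpha)$ we have $\ex[B^s]\le\ex[X_0^s]<\infty$. By subadditivity and the independence of $X_{i-1}$ and $B_i$, the $s$th moments of both sums are $O(n)$. This proves the first claim.

Use the construction of Section \ref{sec:dec} with $K=0$, so that $Y_i=X_i$, $V_i=U_i$ and $N_n^\bullet=N_n$. Take $1<1+\vare<\rho<\beta$. Then $\ex[A^\rho]<\infty$, and the inequality of von Bahr and Esseen \cite{vBE} gives $\ex[|U_i|^\rho\mid\cH_{i-1}]\le2X_{i-1}\ex[|\tA|^\rho]$. By Lemma \ref{lem:mart}(i), $\sum_{i=1}^n|U_i|^\rho=\OP(a_n^{1+\vare})$, and therefore
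\[
 \sum_{i=1}^nU_i^2\le\Bigl(\sum_{i=1}^n|U_i|^\rho\Bigr)^{2/\rho}=\oP(a_n^2).
\]
By \eqref{jensen} and $n=o(a_n^2)$, we get $\sum_{i<n}e_i^2=\oP(a_n^2)$. Since $f_{d_n}(a_n)=1$, \eqref{class} gives $f_{d_n}(x)\le(x/a_n)^2$ for $x\le a_n$. Hence $\sum_{i<n}f_{d_n}(e_i)\Pto0$. By Proposition \ref{prop:sums} and Lemma \ref{lem:young}(i),
\[
 \sum_{i<n}f_{d_n}(x_i)=\OP(1),\qquad S_{2,n}=\sum_{i<n}x_i^2+\oP(a_n^2).
\]
Further, $S_{1,n}\psi(1/a_n)\Pto0$, so $\sum_{i=1}^nU_i=\oP(a_n)$ by Lemma \ref{lem:mart}(iii). By \eqref{balance}, $S_{1,n}=(1-\mu_A)^{-1}\sum_{i=1}^nB_i+\oP(a_n)$.

Thus $S_{2,n}/a_n^2$ and $S_{1,n}/a_n$ are $\cG$-measurable up to $\oP(1)$. Lemma \ref{lem:transfer} with $\Delta_n=d_n$ now gives
\[
 (N_n/d_n,\ S_{2,n}/a_n^2,\ S_{1,n}/a_n)\simeq(N_n^*/d_n,\ S_{2,n}/a_n^2,\ S_{1,n}/a_n).
\]
The statement follows from Lemma \ref{lem:star} and Proposition \ref{prop:sums}(i).
\proofend

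\section{Limit laws of the CLS estimators}\label{sec:main}

Put
\[
 \widetilde T_n:=\frac{Q_n}{D_n}(\tmu-\mu_A),\qquad\widehat T_n:=\frac{S_{2,n}}{D_n}(\hmu-\mu_A).
\]

\begin{theorem}\label{th:main}
Assume \eqref{H}.
\begin{itemize}
\item[\textup{(i)}] For every positive sequence $(r_n)$, with $\bzeta_n$ as in \eqref{zeta},
\[
 (\widetilde T_n,\bzeta_n)\simeq(N_n^*/D_n,\bzeta_n)\qquad\text{and}\qquad\widehat T_n=\widetilde T_n+\oX R_n/D_n+\oP(1).
\]
In particular, $(\widetilde T_n)$ is tight and none of its subsequences tends to $0$ in probability.
\item[\textup{(ii)}] If $\psi$ is regularly varying at $0$ with index $\beta\in[1,2]$, then $\widetilde T_n\dto Z_\beta$. Along any subsequence on which $\bzeta_n$ converges in distribution in $[-\infty,\infty]^2$, the two converge jointly, with independent limits. Moreover, $\widehat T_n\dto Z_\beta$ if and only if $R_n/D_n\Pto0$.
\item[\textup{(iii)}] We have $R_n/D_n\Pto0$ if $\ex[B^2]<\infty$, if $B$ is regularly varying, or if \textup{(RV)} holds.
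\end{itemize}
\end{theorem}

\proofbegin
(i). By \eqref{decomp} and Proposition \ref{prop:negl}, $\widetilde T_n=N_n/D_n+\oP(1)$, and the formula for $\widehat T_n$ holds. Now apply Theorem \ref{th:dec} and Lemma \ref{lem:star}.

(ii). The first two claims follow from (i) and Lemma \ref{lem:star}, as $\bzeta_n$ is a function of $(X,B)$. The condition $R_n/D_n\Pto0$ is clearly sufficient for $\widehat T_n\dto Z_\beta$. Conversely, assume this convergence, and let $\zeta$ be a subsequential limit of $\oX R_n/D_n$ in $[-\infty,\infty]$. Then $Z_\beta+\zeta$, with independent summands, has the law of $Z_\beta$. So $\zeta$ is finite. The characteristic function of $Z_\beta$ has no zeros, whence $\zeta=0$.

(iii). If $\ex[B^2]<\infty$, then $R_n=\OP(\sqrt n)=\oP(D_n)$. In the remaining cases, let $\alpha\in[1,2]$ be the tail index of $B$ or of $X_0$, respectively, and let $\vare>0$ be small. Then $\ex[B^s]<\infty$ for $s<\alpha$, and the Marcinkiewicz--Zygmund law gives $R_n=\OP(n^{1/\alpha+\vare})$. With probability tending to $1$ we have $\max_{i<n}X_i\ge n^{1/\alpha-\vare}$, by $X_i\ge B_i$ or by Lemma \ref{lem:pp}. Since $\max_{i<n}X_i^{3/2}=O(D_n)$, the claim follows.
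\proofend

Let $\kappa:=\ex[X_0^2]/\Var(X_0)$ if $\ex[X_0^2]<\infty$, and $\kappa:=1$ otherwise.

\begin{theorem}\label{th:RV}
Assume \textup{(RV)}, with $\mu_B$ finite or infinite. Then
\begin{align}
 \frac{a_n}{c(a_n)}(\hmu-\mu_A)&\dto\frac{\Sigma_{1+\beta}^{1/\beta}Z_\beta}{\Sigma_2}&&\text{if }0<\alpha<2,\label{lim1}\\
 \frac{nv_{2,n}}{a_nc(a_n)}(\hmu-\mu_A)&\dto\Sigma_3^{1/2}Z_2&&\text{if }2\le\alpha<3,\label{lim2}\\
 \sqrt{\frac n{v_{3,n}}}\,(\hmu-\mu_A)&\dto\cN\Bigl(0,\frac{\sigma_A^2}{(\ex[X_0^2])^2}\Bigr)&&\text{if }\alpha=3.\label{lim3}
\end{align}
If $\alpha>1-1/\beta$, then the same holds for $\tmu$, with the limit variables multiplied by $\kappa$.

If $\alpha\le1-1/\beta$, suppose that $\gamma_n:=a_n/(nc(a_n))\to\gamma\in[0,\infty]$. This is automatic, with $\gamma=\infty$, when $\alpha<1-1/\beta$. Then
\begin{align*}
 \frac{a_n}{c(a_n)}(\tmu-\mu_A)&\dto\frac{\Sigma_{1+\beta}^{1/\beta}Z_\beta-\gamma(1-\mu_A)\Sigma_1^2}{\Sigma_2}&&\text{if }\gamma<\infty,\\
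 n(\tmu-\mu_A)&\dto-(1-\mu_A)\frac{\Sigma_1^2}{\Sigma_2}&&\text{if }\gamma=\infty .
\end{align*}
\end{theorem}

\proofbegin
Suppose first that $\mu_B<\infty$. Then $\alpha\ge1$ and \eqref{H} holds. Let $r_n$ be the scaling factor in \eqref{lim1}, \eqref{lim2} or \eqref{lim3}. By Proposition \ref{prop:sums}, and by Lemma \ref{lem:D}(i) when $\alpha=3$, the sequence $r_nD_n/S_{2,n}$ converges in distribution to
\[
 \Sigma_{1+\beta}^{1/\beta}/\Sigma_2,\qquad\Sigma_3^{1/2},\qquad\sigma_A/(\sqrt2\,\ex[X_0^2]),
\]
respectively. Since $S_{2,n}/Q_n\to\kappa$ almost surely, Theorem \ref{th:main} gives the claims for both estimators.

Now let $\mu_B=\infty$. By Proposition \ref{prop:inf}, $S_{1,n}$ and $\sum_{i=1}^nX_{i-1}B_i$ are $\oP(d_n)$. So $S_{2,n}(\hmu-\mu_A)=N_n+\oP(d_n)$, and \eqref{lim1} follows from the same proposition. Also $Q_n=S_{2,n}-S_{1,n}^2/n=S_{2,n}+\oP(a_n^2)$. The first identity in \eqref{decomp} remains valid, and together with \eqref{balance} it yields
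\[
 \frac{a_n}{c(a_n)}(\tmu-\mu_A)=\frac{a_n^2}{Q_n}\Bigl(\frac{N_n}{d_n}-(1-\mu_A)\gamma_n\frac{S_{1,n}^2}{a_n^2}+\oP(1)\Bigr).
\]
Here $\gamma_n=n^{(1-1/\beta)/\alpha-1+o(1)}$. If $\alpha>1-1/\beta$, then the middle term is $\oP(1)$, because $S_{1,n}/a_n=\OP(n^\vare)$ for all $\vare>0$. Otherwise $\alpha<1$, and we use the joint convergence in Proposition \ref{prop:inf}, after dividing by $\gamma_n$ if $\gamma=\infty$.
\proofend

\begin{remark}
Let $\sigma_A^2<\infty$, so that $c(x)\sim\sigma_A\sqrt{x/2}$. Put $V^{(2)}:=\sigma_A\Sigma_3^{1/2}Z_2/\sqrt2$, a symmetric $2\alpha/3$-stable variable for $\alpha<3$. For $\alpha\in(1,2)$, \eqref{lim1} is \eqref{old}, with $V^{(1)}=\Sigma_2$. If $\pr(X_0>x)\sim\theta^{-1}x^{-2}$, then $a_n\sim\sqrt{n/\theta}$ and $v_{2,n}\sim\theta^{-1}\log n$, and \eqref{lim2} reads
\[
 (n/\theta)^{1/4}\log n\;(\hmu-\mu_A)\dto V^{(2)} .
\]
\end{remark}

For \eqref{student} we need an estimator of $\sigma_A$ that tolerates infinite immigration variance. Let $\mathcal I$ be the set of $i\in\N$ such that $X_{i-1}>0$ and at most $\sqrt i$ of the values $X_0,\dots,X_{i-1}$ exceed $X_{i-1}$. With $\Phi$ the standard normal distribution function, put
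\[
 \widehat\sigma_n:=\frac1{\Phi^{-1}(3/4)}\operatorname{median}\Bigl(\frac{|X_i-\tmu X_{i-1}|}{\sqrt{X_{i-1}}}:i\in\mathcal I,\ i\le n\Bigr).
\]

\begin{theorem}\label{th:student}
If $\sigma_A^2<\infty$ and $\mu_B<\infty$, then $\tmu-\mu_A=\oP(n^{-1/4})$, $\widehat\sigma_n\Pto\sigma_A$, $\pr(s_n^2>0)\to1$, and \eqref{student} holds.
\end{theorem}

The case $\alpha=2$ of Theorem \ref{th:RV} shows that the exponent $1/4$ cannot be increased.

\medskip
\proofbegin
{\bf Step 1.} Let $t_n^2$ be defined as $s_n^2$, with $\mu_A$ and $\sigma_A$ in place of their estimators. Under \eqref{H}, Lemma \ref{lem:D} shows that $\sum_{i<n}(X_i-\oX)^3\sim S_{3,n}$ and $Q_n^2/n=o(S_{3,n})$. Hence $Q_n^2t_n^2\sim2D_n^2$, and Theorem \ref{th:main} gives $(\tmu-\mu_A)/t_n\dto\cN(0,1)$.

If \eqref{H} fails, then all third moments are finite. The stationary ergodic martingale differences $(X_{i-1}-\ex[X_0])(U_i+B_i-\mu_B)$ have the positive variance
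\[
 \ex\bigl[(X_0-\ex[X_0])^2(\sigma_A^2X_0+\Var(B))\bigr]=\sigma_A^2\ex[(X_0-\ex[X_0])^3]+(1-\mu_A^2)\Var(X_0)^2,
\]
where we used $\sigma_A^2\ex[X_0]+\Var(B)=(1-\mu_A^2)\Var(X_0)$. This is the limit of $Q_n^2t_n^2/n$. The sum of the first $n$ differences is $Q_n(\tmu-\mu_A)+\oP(\sqrt n)$. The martingale central limit theorem again gives $(\tmu-\mu_A)/t_n\dto\cN(0,1)$.

In both cases,
\begin{equation}\label{rate}
 \tmu-\mu_A=\OP\bigl(S_{3,n}^{1/2}/S_{2,n}\bigr),\qquad S_{3,n}^{1/2}/S_{2,n}\le\bigl(\max_{i<n}X_i/S_{2,n}\bigr)^{1/2}\le S_{2,n}^{-1/4}.
\end{equation}
This is $\oP(n^{-1/4})$, because $\max_{i<n}X_i=o(\sqrt n)$ if $\ex[X_0^2]<\infty$, and $S_{2,n}/n\to\infty$ otherwise.

{\bf Step 2.} The set $\mathcal I$ is almost surely infinite, as the process has infinitely many records. A positive fraction of the observations exceeds any fixed level, so $X_{i-1}\to\infty$ along $\mathcal I$. The event $\{i\in\mathcal I\}$ is determined by $X_0,\dots,X_{i-1}$. By the central limit theorem, along $\mathcal I$ and for $t>0$,
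\[
 \pr\bigl(|X_i-\mu_AX_{i-1}|\le t\sqrt{X_{i-1}}\,\big|\,X_0,\dots,X_{i-1}\bigr)\to2\Phi(t/\sigma_A)-1 .
\]
By L\'evy's conditional Borel--Cantelli lemma, the empirical distribution function of the values $|X_i-\mu_AX_{i-1}|/\sqrt{X_{i-1}}$, $i\in\mathcal I$, $i\le n$, has the same limit almost surely. By \eqref{rate}, replacing $\mu_A$ with $\tmu$ moves at most $\vare^{-4}(\tmu-\mu_A)^4S_{2,n}=\OP(1)$ of these values by more than $\vare$. Hence $\widehat\sigma_n\Pto\sigma_A$. In both cases of Step 1, each of the two terms of $t_n^2$ is $O(t_n^2)$. Therefore $s_n^2/t_n^2\Pto1$.
\proofend

Next we show that the moment exponents $1$ in \eqref{H} and $2$ in Theorem \ref{th:main}(iii) are optimal. In particular, using the true value of $\mu_B$ can destroy the limit theorem.

\begin{proposition}\label{prop:sharp}
Let $A$ have a Bernoulli distribution.
\begin{itemize}
\item[\textup{(i)}] There is $B$ with $\ex[B^s]<\infty$ for all $s<2$ such that $\widetilde T_n\dto Z_2$, but $\widehat T_n\Pto-\infty$ along a subsequence.
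\item[\textup{(ii)}] There is $B$ with $\ex[B^s]<\infty$ for all $s<1$ such that $(\widetilde T_n)$ is not tight.
\end{itemize}
\end{proposition}

\proofbegin
Let $k_1:=3$ and $k_{\ell+1}:=\lceil\exp(k_\ell^7)\rceil$. Let $B=k_\ell$ with probability $p_\ell:=k_\ell^{-b}\log k_\ell$, $\ell\in\N$, and $B=0$ otherwise. We take $b=2$ in (i) and $b=1$ in (ii). The moment conditions are clear.

Extend the stationary process to negative times, and consider the descendants of the immigrant groups of size at most $k$. They form a stationary process $X^{[k]}$ with immigration $B\ind{B\le k}$. The individuals alive at time $0$ come from finitely many groups. So, if $k\to\infty$ and $n\pr(B>k)\to0$, then with probability tending to $1$ the truncation changes nothing at times $0,\dots,n$. A binomial variable with parameters $m$ and $\mu_A^j$ has $t$th moment at most $\mu_A^jm^t$, $t\ge1$. Minkowski's inequality therefore gives
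\begin{equation}\label{trunc}
 \ex[(X_0^{[k]})^t]\le C\,\ex[B^t\ind{B\le k}],\qquad t=1,3 .
\end{equation}

(i). Here \eqref{H} holds. Take $k=k_{\ell-1}$ and $n=\lfloor k_\ell^2(\log k_\ell)^{-3/2}\rfloor$, with $\ell\to\infty$. Then $n\pr(B>k)\to0$, and $D_n=\OP(k^{3/2}\sqrt n)$ by \eqref{trunc} and Lemma \ref{lem:D}(i). On the other hand,
\[
 R_n\le\OP(k\sqrt n)-np_\ell k_\ell,\qquad np_\ell k_\ell\sim(\log k_\ell)^{1/4}\sqrt n\ge k^{7/4}\sqrt n .
\]
Thus $R_n/D_n\Pto-\infty$ along this subsequence, and Theorem \ref{th:main} gives the claim.

(ii). Take $k=k_\ell$, $p=p_\ell$ and $n=\lfloor p^{-2}\rfloor$, with $\ell\to\infty$. Then $n\pr(B>k)\to0$ and $\ex[B^t\ind{B\le k}]\sim pk^t$ for $t=1,2,3$. Since $npk^3\le k^4/\log k$ and $npk\le k^2$, \eqref{trunc} and second moment bounds for the truncated process give
\[
 D_n=\oP(k^2),\qquad N_n=\oP(k^2),\qquad\sum_{i=1}^nU_i=\OP(k).
\]
Chebyshev's inequality gives $\sum_{i=1}^nB_i=(1+\oP(1))npk$, and then $\oX=(1+\oP(1))pk/(1-\mu_A)$ by \eqref{balance}. Consequently,
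\[
 \frac{Q_n(\tmu-\mu_A)}{k^2}=\frac1{k^2}\sum_{i=1}^nX_{i-1}B_i-\frac1{1-\mu_A}+\oP(1).
\]
The first term on the right is at least the number of even $i\le n$ with $B_{i-1}=B_i=k$. This number is asymptotically Poisson with mean $1/2$. So the right hand side exceeds $1$ with probability bounded away from $0$, while $k^2/D_n\Pto\infty$.
\proofend

\begin{remark}\label{rem:initial}
Theorems \ref{th:main}, \ref{th:RV} and \ref{th:student} hold for every initial law, with (RV) and all constants referring to the stationary distribution. Indeed, couple the process with the stationary one by using the same $(B_i)$ and the same $X'$ in \eqref{split}. The two paths agree from a finite random time on. Hence the numerators and denominators of the estimators, and $N_n^*$, change by $O(1+\oX)$, and $D_n$ changes by a factor $1+o(1)$. These changes are negligible in every case. Step 2 of the proof of Theorem \ref{th:student} applies as it stands.
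\end{remark}

\appendix

\section{Martingale and moment inequalities}\label{app}

Let $h(x):=x^2$ for $|x|\le1$, and $h(x):=2|x|-1$ for $|x|>1$.

\begin{lemma}\label{lem:psi}
The function $\psi$ is a convex increasing bijection of $[0,\infty)$. We have $C^{-1}\psi(t)\le\ex[h(t\tA)]\le C\psi(t)$ for $t\ge0$, and \eqref{doubling} holds.
\end{lemma}

\proofbegin
Since $\mu_A\in(0,1)$, the centered variable $\tA\ge-1$ is nondegenerate. Hence $\psi$ is convex, $\psi(0)=0$, and $0<\psi(t)\le t$ for $t>0$. This gives the first claim and the lower bound in \eqref{doubling}. For $t\le1$, $\psi(t)$ is comparable to $\ee^{\psi(t)}-1=\ex[\ee^{-t\tA}-1+t\tA]$, and $\ee^{-x}-1+x$ is comparable to $h(x)$ on $[-1,\infty)$. For $t\ge1$, both $\psi(t)$ and $\ex[h(t\tA)]$ are comparable to $t$, being convex and of at most linear growth. The upper bound in \eqref{doubling} now follows from $h(\lambda x)\le\lambda^2h(x)$, $\lambda\ge1$.
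\proofend

The next bounds are forms of Lenglart's inequality \cite{L}.

\begin{lemma}\label{lem:mart}
Let $(\cF_i)_{i\ge0}$ be a filtration and $u,v>0$. Below, $i$ runs over $1,\dots,n$.
\begin{itemize}
\item[\textup{(i)}] For adapted $W_i\ge0$, we have $\pr(\sum_iW_i\ge u,\ \sum_i\ex[W_i\mid\cF_{i-1}]\le v)\le v/u$.
\item[\textup{(ii)}] For martingale differences $W_i$, we have $\pr(|\sum_iW_i|\ge u,\ \sum_i\ex[W_i^2\mid\cF_{i-1}]\le v)\le v/u^2$.
\item[\textup{(iii)}] Let each row $(A_{i,j})_{j\in\N}$ consist of independent copies of $A$, and be $\cF_i$-measurable and independent of $\cF_{i-1}$. Let the weights $w_{i,j}$ be $\cF_{i-1}$-measurable, with finitely many of them nonzero almost surely. Then
\[
 \pr\Bigl(\Bigl|\sum_{i,j}w_{i,j}\tA_{i,j}\Bigr|\ge u,\ \sum_{i,j}\psi(|w_{i,j}|)\le v\Bigr)\le\frac{Cv}{h(u)}.
\]
\end{itemize}
\end{lemma}

\proofbegin
In each case, discard all terms from the first index $i$ at which the running predictable sum exceeds $v$. This changes nothing on the event in question, so we may assume that the predictable sum is at most $v$. Then (i) and (ii) are the inequalities of Markov and Chebyshev. For (iii), the bound $|h'(x+y)-h'(x)|\le2h'(|y|)$ gives
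\[
 h(x+y)\le h(x)+h'(x)y+2h(y).
\]
Add the terms with $j\le J$ one at a time, row by row. The linear terms have mean zero, as $h'$ and the weights are bounded. Letting $J\to\infty$, Fatou's lemma and Lemma \ref{lem:psi} yield $\ex[h(\sum_{i,j}w_{i,j}\tA_{i,j})]\le Cv$. Now apply Markov's inequality.
\proofend

\begin{lemma}\label{lem:young}
For every $\vare>0$ there is $C_\vare$ such that, for all $g\in\cY$,
\begin{itemize}
\item[\textup{(i)}] $|g(x)-g(y)|\le\vare g(x)+C_\vare g(|x-y|)$ for $x,y\ge0$;
\item[\textup{(ii)}] $\ex\bigl[g\bigl(\bigl|\sum_{j=1}^y\tA_{1,j}\bigr|\bigr)\wedge1\bigr]\le\vare g(y)+C_\vare g(1)+Cy\,\ex[g(A)\wedge1]$ for integers $y\ge0$.
\end{itemize}
\end{lemma}

\proofbegin
(i). Put $u:=x\wedge y$ and $e:=|x-y|$. For $\delta\in(0,1)$, convexity and \eqref{class} give
\[
 g(u+e)-g(u)\le\delta g(u+e/\delta)\le8C_0\delta\bigl(g(x)+C_0\delta^{-3}g(e)\bigr).
\]

(ii). Let $y\ge1$ and $q:=g^{-1}(1)$. For $L\ge1$ put $\delta:=\ex[A\ind{A>L}]<1$ and
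\[
 S':=\sum_{j=1}^y\bigl(A_{1,j}\ind{A_{1,j}\le L}-\ex[A\ind{A\le L}]\bigr),\qquad S:=\sum_{j=1}^y\eta_j,\qquad\eta_j:=A_{1,j}\ind{L<A_{1,j}\le q}.
\]
Outside an event of probability at most $y\pr(A>q)\le y\,\ex[g(A)\wedge1]$, we have $\sum_{j=1}^y\tA_{1,j}=S'+S-\delta y$. By \eqref{class}, it suffices to bound the three terms separately. First, $g(\delta y)\le\delta g(y)$. Second, $|S'|\le Ly$ and $\ex[|S'|]\le L\sqrt y$, so convexity gives
\[
 \ex[g(|S'|)]\le y^{-1/2}g(Ly)\le C_0L^3y^{-1/2}g(y).
\]

For $S$ we use a Rosenthal type inequality for convex functions, cf.\ Burkholder \cite{Bu}, and include its short proof. The function $G(x):=g(x)/x$, with $G(0):=0$, is increasing and satisfies $G(a+b)\le4C_0(G(a)+G(b))$. Put $m:=\ex[S]\le\delta y$. Since $\eta_j$ is independent of $S-\eta_j\le S$,
\[
 \ex[g(S)]=\sum_{j=1}^y\ex[\eta_jG(S)]\le4C_0\bigl(y\,\ex[g(\eta_1)]+m\,\ex[G(S)]\bigr).
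\]
Distinguishing $S\ge8C_0m$ from $S<8C_0m$, we see that $8C_0mG(S)\le g(S)+g(8C_0m)$. As $S$ is bounded, rearranging gives
\[
 \ex[g(S)]\le8C_0y\,\ex[g(\eta_1)]+g(8C_0m)\le8C_0y\,\ex[g(A)\wedge1]+C\delta g(y).
\]
Altogether, the left hand side of (ii) is at most $C(\delta+L^3y^{-1/2})g(y)+Cy\,\ex[g(A)\wedge1]$. Choose $L$ and then $y_0$ so that $C(\delta+L^3y_0^{-1/2})\le\vare$. For $y\le y_0$, use $g(y)\le C_0y_0^3g(1)$.
\proofend

\end{document}
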